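\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Operator valued weights and their bounded values]
{On the determination of operator valued weights by their bounded values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a faithful, semi-finite, normal operator valued weight from a von Neumann algebra $M$ to a von Neumann subalgebra $N$. By a theorem of L.~Zsid\'o, a semi-finite, normal operator valued weight $F$ which agrees with $E$ on $\Mm_E$ satisfies $F\leq E$. Equality can fail.

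We determine exactly the $E$ for which equality always follows. They are those for which the canonical positive generator of $(N'\cap M)\rtimes_{\sigma^E}\RR$ is locally measurable. Equivalently, there is no partial isometry $v\neq 0$ in $N'\cap M$ with $vv^*\leq v^*v$ and $E(v^*\cdot v)\leq\frac12E$. For these $E$, and only for these, agreement on an arbitrary weak${}^*$-dense $*$-subalgebra of $\Mm_E$ implies equality, with no modular invariance of either the subalgebra or $F$.

We also show that Zsid\'o's theorem needs neither normality nor semi-finiteness, and that its hypothesis can always be tested with a single weight on $N$. This removes the support condition which he expected to be redundant.
\end{abstract}

\maketitle

\section*{Introduction}

A normal weight $\varphi$ need not be determined by its finite values. G.~K.~Pedersen and M.~Takesaki proved that a $\sigma^\varphi$-invariant normal weight which agrees with a faithful, semi-finite, normal $\varphi$ on a dense $\sigma^\varphi$-invariant $*$-subalgebra of $\Mm_\varphi$ equals $\varphi$ (\cite{PT}, Proposition 5.9). Examples on $B(\ell^2)$ show that invariance cannot simply be dropped (\cite{PT}, Proposition 7.8). In the example of A.~Connes (\cite{Co1}, Exemple 8), two different weights agree on the whole definition domain of one of them.

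For semi-finite, normal operator valued weights $E,F$ from $M$ to $N$ the subject was taken up by L.~Zsid\'o. His main result (\cite{Z}, Theorem 4.5) says that $F=E$ on $\Mm_E$ implies $F\leq E$. It also says that this hypothesis is equivalent to $\theta\circ F=\theta\circ E$ on $\Mm_{\theta\circ E}$ for all faithful, semi-finite, normal weights $\theta$ on $N$. He shows that one $\theta$ suffices if the supports of $E$ and $F$ coincide, and asks whether this restriction is needed (\cite{Z}, Theorem 4.8 and Remark 4.9). Equality of $E$ and $F$ is obtained there under the additional assumption $\Mm_E=\Mm_F$.

Our main purpose is to decide when the inequality $F\leq E$ improves to equality with no further assumption on $F$. Call $E$ \emph{rigid} if it is the only normal operator valued weight which agrees with $E$ on $\Mm_E$. Let $E$ be faithful, semi-finite and normal, let $\sigma^E$ be its modular group on $N'\cap M$, and let $h_E^{it}$ be the unitaries implementing $\sigma^E_t$ in the crossed product. We prove (Theorem \ref{main}):
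\[
E\text{ is rigid}\quad\Longleftrightarrow\quad
h_E\text{ is locally measurable with respect to }(N'\cap M)\rtimes_{\sigma^E}\RR .
\]
Nothing is assumed about the inclusion $N\subset M$. If the condition holds, then $E$ is even determined by its values on any weak${}^*$-dense $*$-subalgebra of $\Mm_E$. If it fails, then $N'\cap M$ contains a partial isometry $v\neq0$ with $vv^*\leq v^*v$ and $E(v^*\cdot v)\leq\frac12E$, and from such an element we construct a second extension. For scalar weights on type III$_\lambda$ factors with separable predual, rigidity means finiteness when $0<\lambda\leq1$, while for $\lambda=0$ there are always infinite rigid weights (Corollary \ref{factors}).

Sufficiency of the condition rests on the classical fact that measurable operators have no proper closed affiliated extensions or restrictions \cite{Se}. Locally measurable densities of scalar weights with respect to a trace also occur in N.~V.~Trunov's work on locally finite weights (cf.\ \cite{Tr}), and we claim no priority for the semi-finite scalar case. The main work is the necessity, which is a statement about arbitrary flows on von Neumann algebras.

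Section 1 collects notation and known results. In Section 2 we show that, when local measurability fails, there are bounded sequences which do not tend strongly to $0$ although their analytic continuations tend to $0$ in norm. We adapt several familiar devices: the filling scheme of ergodic theory \cite{ChO}, the fourth moment proof of Khintchine's inequality, V.~P.~Havin's truncation by means of an analytic function with prescribed real part, weakly wandering operators (see \cite{BS}), and a positive commutator estimate in the manner of Putnam and Kato. In Section 3 such a sequence is turned into an isometry, by an iteration modelled on A.~B.~Aleksandrov's construction of inner functions \cite{Al}.

Section 4 is elementary. It extends \cite{Z}, Theorems 4.5 and 4.8 to arbitrary operator valued weights and answers the question about supports (Theorem \ref{ineq}). The main theorem and its consequences are proved in Section 5.

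\section{Preliminaries}

Our general references are \cite{St} and \cite{T}. The $w$-topology is the weak${}^*$ topology, and $s(\cdot)$ denotes supports. A singular positive functional on a $W^*$-algebra annihilates an increasing net of projections with supremum $1$ (\cite{T}, Theorem III.3.8). By the minimax theorem we mean the identity $\sup_x\min_y=\min_y\sup_x$ for a function which is affine in $x$ on a convex set, and affine and continuous in $y$ on a compact convex set.

Let $\alpha$ be a \emph{flow} on a $W^*$-algebra $R$, that is, a pointwise $w$-continuous one-parameter automorphism group. Put $\alpha_f=\int f(t)\alpha_t\dd t$ for $f\in L^1(\RR)$. The Arveson spectrum $\Sp(x)$ is normalized so that $\alpha_t(x)=e^{i\lambda t}x$ means $\Sp(x)\subset\{\lambda\}$. The elements of compact spectrum form a $w$-dense $*$-subalgebra $R_0$. They are entire and have norm continuous orbits. Smoothing by Fej\'er kernels, $x\mapsto\alpha_f(x)$, maps $R$ into $R_0$, does not enlarge spectra, and approximates $x$ in the $s^*$-topology.

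The analytic extensions $\alpha_z$, $z\in\mathbb C$, are injective homomorphisms with $w$-closed graph, defined on subalgebras $\Dom(\alpha_z)$. They satisfy $\alpha_z^{-1}=\alpha_{-z}$ and $\alpha_z(x)^*=\alpha_{\bar z}(x^*)$ (see \cite{CZ}). We set
\[
\nu(x)=\|\alpha_{i/2}(x)\|\quad\text{for }x\in\Dom(\alpha_{i/2}),\qquad \nu(x)=+\infty\quad\text{otherwise}.
\]
Then $\nu$ is subadditive, submultiplicative and $\alpha$-invariant, and smoothing does not increase it. The sets $\{x;\|x\|\leq1,\ \nu(x)\leq c\}$ are $w$-compact and their intersection over $c>0$ is $\{0\}$. Hence
\begin{equation}\label{weaknull}
\text{a bounded net with }\nu(x_\iota)\to0\text{ tends to $0$ in the $w$-topology.}
\end{equation}
Let $P_y(t)=\frac1\pi\frac y{t^2+y^2}$. For $x\in R_0$ with $\Sp(x)\subset[n,+\infty)$ and $y>0$ we have $\alpha_{iy}(x)=e^{-ny}\int P_y(t)e^{-int}\alpha_t(x)\dd t$. Therefore
\begin{equation}\label{poisson}
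\|\alpha_{iy}(x)\|\leq e^{-ny}\|x\| ,
\end{equation}
and the same holds for finite columns of such elements.

Suppose that $R\subset B(K)$ and $\alpha_t=\operatorname{Ad}\Delta^{it}$. The crossed product $Q=R\rtimes_\alpha\RR$ is generated on $H=L^2(\RR,K)$ by $R=R\otimes1$ and the unitaries $h^{it}$, where
\begin{equation}\label{model}
(h\xi)(s)=e^s\Delta\,\xi(s).
\end{equation}
The dual action $\gamma$ satisfies $\gamma_s(h)=e^{-s}h$ and has fixed point algebra $R$. An element $x\in R$ has spectrum in $[n,+\infty)$ if and only if it maps $\chi_{[t,\infty)}(\log h)H$ into $\chi_{[t+n,\infty)}(\log h)H$ for every $t$ (see \cite{Ar}).

For $t>0$ let $z_t$ be the largest central projection of $Q$ such that $z_t\chi_{(t,\infty)}(h)$ is finite, and put $z(h)=\sup_tz_t$. The operator $h$ is \emph{locally measurable} if $z(h)=1$ (cf.\ \cite{Y}). Since $\gamma_s(z_t)=z_{e^st}$, the projection $z(h)$ lies in $R$, where it is central and $\alpha$-invariant.

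Now let $1_M\in N\subset M$ be $W^*$-algebras. An operator valued weight is an additive, positively homogeneous map $E$ from $M^+$ to the extended positive part $\overline N{}^+$ such that $E(y^*ay)=y^*E(a)y$ for $y\in N$. We write
\[
\Nn_E=\{x\in M;E(x^*x)\in N\},\qquad \Mm_E=\operatorname{span}\Nn_E^*\Nn_E,\qquad \Mm_E^+=\Mm_E\cap M^+ .
\]
Let $\theta$ be a faithful, semi-finite, normal weight on $N$. We use the following facts.

\begin{itemize}
\item[(A)] If $E$ is faithful, semi-finite and normal, so is $\theta\circ E$. Its modular group restricts to $\sigma^\theta$ on $N$, and to a flow $\sigma^E$ on $N'\cap M$ which does not depend on $\theta$ (\cite{H1}, Proposition 2.3 and Theorem 4.7; \cite{H2}, Proposition 6.1). If $F$ is only semi-finite and normal, then $s=s(F)\in N'\cap M$, the weight $\psi=\theta\circ F$ is semi-finite and normal with support $s$, and $\sigma^\psi_t(ys)=\sigma^\theta_t(y)s$ for $y\in N$. This follows by passing to the faithful operator valued weight from $sMs$ to $Ns$ induced by $F$ (\cite{Z}, Proposition 4.4).

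\item[(B)] Let $\varphi$ be a faithful, semi-finite, normal weight on $M$, and $b\in M$. Then $\varphi(b^*\cdot b)\leq c^2\varphi$ if and only if $b\in\Dom(\sigma^\varphi_{i/2})$ and $\|\sigma^\varphi_{i/2}(b)\|\leq c$. In this case $(xb)_\varphi=J_\varphi\sigma^\varphi_{i/2}(b)^*J_\varphi x_\varphi$ for $x\in\Nn_\varphi$ (\cite{St}, 2.14).

\item[(C)] Let $\psi$ be a further semi-finite, normal weight. Its spatial derivative on $H_\varphi$ with respect to the opposite weight of $\varphi$ is a positive self-adjoint operator $B$ of support $s(\psi)$. It determines $\psi$, and equals $\Delta_\varphi$ for $\psi=\varphi$. We have $\|B^{1/2}x_\varphi\|^2=\psi(xx^*)$ for $x\in\Nn_\varphi\cap\Nn_\psi^*$. The partial isometries $B^{it}$ implement $\sigma^\psi_t$, and $B^{it}\Delta_\varphi^{-it}\in M$ (\cite{Co2}; \cite{St}, \S7).
\end{itemize}

\section{Rising sequences}

Let $\alpha$ be a flow on $R$, with $Q,h,\gamma$ as above. A bounded sequence $(u_n)$ in $R$ will be called \emph{rising} if $\nu(u_n)\to0$, and \emph{trivial} if $u_n\to0$ strongly. We are going to construct a non-trivial rising sequence whenever $h$ is not locally measurable. We first obtain finite families in place of single elements.

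\begin{lemma}\label{families}
Assume $z(h)=0$. For every normal state $\omega$ on $R$ and every integer $n\geq1$ there are $x_1,\dots,x_l\in R_0$ with spectra in $[n,+\infty)$, and $t_1,\dots,t_l\in\RR$, such that
\[
\sum_jx_j^*x_j\leq1,\qquad \sum_j\alpha_{t_j}(x_jx_j^*)\leq1,\qquad \sum_j\omega(x_j^*x_j)\geq\frac14 .
\]
\end{lemma}

\begin{proof}
Put $e_k=\chi_{[k,k+1)}(\log h)$, so that $\gamma_j(e_k)=e_{j+k}$. For a $\gamma_1$-invariant $y\in Q$ let $\bar y=\int_0^1\gamma_s(y)\dd s\in R$. The formula $\tilde\omega(y)=\omega\big(\overline{\sum_{j\in\mathbb Z}\gamma_j(y)}\big)$ defines a normal state on $e_0Qe_0$. Choose a projection $p\leq e_0$ with $\tilde\omega(p)\geq2/3$ whose component in the semi-finite part of $Q$ is finite and whose component in the type III part is countably decomposable.

We claim that there are partial isometries $w_{k,i}\in Q$, for $k>n$ and $i=1,2$, such that
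\begin{equation}\label{filling}
\sum_{k,i}w_{k,i}^*w_{k,i}=p,\qquad \sum_k\gamma_{-k}(w_{k,i}w_{k,i}^*)\leq e_0\quad(i=1,2).
\end{equation}
The two parts of $Q$ are $\gamma$-invariant and can be treated separately.

Let $Q$ be of type III. Write $e_0=\sum_{k>n}g_k$ with $g_k\sim e_0$. Since $z(h)=0$, the central supports of the $e_k$, $k>n$, have supremum $1$. So there are orthogonal central projections $c_k$ with sum $1$ such that $c_k$ lies under the central support of $\gamma_k(g_k)$. As $c_kp$ is countably decomposable and $\gamma_k(g_k)$ is properly infinite, we have $c_kp\precsim\gamma_k(g_k)$. Let $w_{k,1}$ implement this, and put $w_{k,2}=0$.

Let $Q$ be semi-finite. We choose the $w_{k,i}$ in lexicographic order. At step $(k,i)$ let $p'$ be the part of $p$ not yet used, and let $g'=e_0-\sum_{n<m<k}\gamma_{-m}(w_{m,i}w_{m,i}^*)$. By the comparison theorem we can choose $w_{k,i}$ so that $p'-w_{k,i}^*w_{k,i}$ and $\gamma_k(g')-w_{k,i}w_{k,i}^*$ are centrally orthogonal projections. Let $z$ be the central support of $p-\sum_{k,i}w_{k,i}^*w_{k,i}$. By construction,
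\[
ze_k=z\sum_{n<m\leq k}\gamma_{k-m}(w_{m,i}w_{m,i}^*),\qquad k>n,\quad i=1,2 .
\]
Let $T$ be a faithful, semi-finite, normal extended centre valued trace on $Q$. A projection is finite exactly when its value under $T$ is finite almost everywhere (\cite{T}, Section V.2). Put $q_L=e_{n+1}+\dots+e_L$. Summation over $i$ and $n<k\leq L$ gives
\[
2zT(q_L)\leq z\sum_{j=0}^LT(\gamma_j(p))\leq z\sum_{j=0}^nT(\gamma_j(p))+zT(q_L).
\]
The middle term is finite almost everywhere, hence so is $zT(q_L)$, and we may cancel it. Letting $L\to\infty$, we see that $z\sum_{k>n}e_k$ is finite. Thus $z=0$, and (\ref{filling}) is proved.

By (\ref{filling}), $Y_i=\sum_{j,k}\gamma_j(w_{k,i})$ are $\gamma_1$-invariant partial isometries, and $Y_1^*Y_1+Y_2^*Y_2=\sum_j\gamma_j(p)$. So one of them, say $Y$, satisfies $\omega(\overline{Y^*Y})\geq1/3$. For every real $t$, the operator $Y$ and all $\gamma_s(Y)$ map $\chi_{[t,\infty)}(\log h)H$ into $\chi_{[t+n,\infty)}(\log h)H$. Consequently
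\[
x_j=h^{-2\pi ij}\int_0^1e^{2\pi ijs}\gamma_s(Y)\dd s,\qquad j\in\mathbb Z,
\]
which is $\gamma$-invariant, is an element of $R$ with spectrum in $[n,+\infty)$. Parseval's identity gives
\[
\sum_jx_j^*x_j=\overline{Y^*Y}\leq1,\qquad \sum_j\alpha_{2\pi j}(x_jx_j^*)=\overline{YY^*}\leq1 .
\]
Keep finitely many $x_j$ and smooth them with one Fej\'er kernel. The two upper bounds persist by the Kadison--Schwarz inequality, and the lower bound $1/4$ can be retained.
\end{proof}

The passage to single elements depends on whether there is an invariant normal state.

\begin{lemma}\label{invariant}
If $z(h)=0$ and $R$ has an $\alpha$-invariant normal state $\omega$, then there is a non-trivial rising sequence.
\end{lemma}

\begin{proof}
Write $\|x\|_\omega=\omega(x^*x)^{1/2}$. Fix $n$ and take $x_j,t_j$ from Lemma \ref{families}. In the GNS space of $\omega$, the vectors defined by $\sum x_j^*x_j$ and by $\sum\alpha_{t_j}(x_j^*x_j)$ have the same projection onto the invariant vectors, and it has norm at most $1$. By the mean ergodic theorem, some convex combination $c=\sum_m\lambda_m\alpha_{s_m}\big(\sum_j\alpha_{t_j}(x_j^*x_j)\big)$ satisfies $\omega(c^2)\leq2$. Enumerate the elements $\lambda_m^{1/2}\alpha_{s_m+t_j}(x_j)$ as $(y_k)$. Then
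\[
\sum_ky_k^*y_k=c,\qquad\sum_ky_ky_k^*\leq1,\qquad\tfrac14\leq\omega(c)\leq1 .
\]

Let $X=\sum\zeta_ky_k$ and $a=X^*X$, where the $\zeta_k$ are independent and uniformly distributed on the unit circle. The mean of $a$ is $c$. The mean of $a^2$ is $c^2+\sum_{j\neq k}y_j^*y_ky_k^*y_j\leq c^2+c$. So we can fix the $\zeta_k$ in such a way that $\omega(a)-\omega(a^2)/24\geq1/8$. In particular
\[
\|X\|_\omega^2\geq1/8,\qquad \|a\|_\omega\leq5\|X\|_\omega .
\]

For $L\geq1$ let $g\in R_0$ be obtained from $a\in R_0$ by the spectral multiplier $1+\tanh(L\lambda)$. Then $\Re g=a$. Since $\omega$ is invariant, $\|g\|_\omega\leq2\|a\|_\omega$. The element $\alpha_{iL}(g)$ is obtained from $a$ by the multiplier $1/\cosh(L\lambda)$, which is the Fourier transform of a probability density, so it is positive. By the maximum principle, $\Re\alpha_z(g)\geq0$ for $0\leq\Im z\leq L$. Hence $(1+\alpha_z(g)/100)^{-1}$ is an analytic family of contractions on this strip. Put
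\[
u=X(1+g/100)^{-1}.
\]
If $\zeta=(1+g/100)\eta$, then
\[
\|\eta\|^2+\tfrac1{100}\|X\eta\|^2=\Re(\zeta|\eta)\leq\|\eta\|^2+\tfrac14\|\zeta\|^2 ,
\]
so $\|u\|\leq5$. From $X-u=ug/100$ we get $\|X-u\|_\omega\leq\frac12\|X\|_\omega$, and thus $\omega(u^*u)\geq1/32$.

Finally, $\|\alpha_{iL}(u)\|\leq e^{-nL}\|X\|$ by (\ref{poisson}). The three lines theorem gives
\[
\nu(u)\leq5^{1-1/(2L)}\,e^{-n/2}\,\|X\|^{1/(2L)} ,
\]
which is at most $6e^{-n/2}$ for large $L$. As $n$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{wandering}
If $z(h)=0$ and $R\neq0$ has no $\alpha$-invariant normal state, then there is a non-trivial rising sequence.
\end{lemma}

\begin{proof}
Assume that all rising sequences are trivial. For $q\in R^+$ put
\[
A_r(q)=\frac1r\int_0^r\alpha_t(q)\dd t,\qquad\mu(q)=\limsup_{r\to\infty}\|A_r(q)\|,\qquad\tilde q=\alpha_{P_2}(q).
\]
The function $\mu$ is monotone and sublinear.

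\smallskip
\emph{Step 1. For every normal state $\psi$ and $\varepsilon>0$ there is $0\leq p\leq1$ with $\psi(p)\geq9/10$ and $\mu(p)<\varepsilon$.}

Let $\mathcal P$ be the compact convex set of all $\alpha$-invariant states on $R$. For any states $\phi_r$, the cluster points of $\phi_r\circ A_r$ as $r\to\infty$ lie in $\mathcal P$. Hence $\mu(p)\leq\max_{\phi\in\mathcal P}\phi(p)$. The normal part of an invariant state is invariant, so every $\phi\in\mathcal P$ is singular. It therefore vanishes at some point of the convex set $\{0\leq p\leq1;\psi(p)\geq9/10\}$. Now apply the minimax theorem.

\smallskip
\emph{Step 2. For every vector $\eta$ there is $\varepsilon>0$ with the following property. If $0\leq q\leq1$ and $\mu(q)<\varepsilon$, then some unitary $V\in R$ satisfies $\nu(V)\leq3$ and $(\tilde qV\eta|V\eta)\leq\|\eta\|^2/25$.}

We may assume $\|\eta\|=1$. Let $\mathcal V$ be the set of unitaries $V\in\Dom(\alpha_i)$ with $\|\alpha_i(V)\|\leq3$. For these, $\|\alpha_z(V)\|\leq3$ whenever $0\leq\Im z\leq1$. If $V_k\in\mathcal V$ and $\delta_k\searrow0$, then Cauchy's inequality shows that $\alpha_{i\delta_k}(V_k)-V_k$ is a rising sequence, so it is trivial. Hence there is $0<\delta\leq1/4$ such that
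\begin{equation}\label{equi}
\|\alpha_{i\delta}(V)\eta-V\eta\|\leq1/10,\qquad V\in\mathcal V .
\end{equation}
Put $\varepsilon=\delta/200$. Given $q$, choose $r$ with $\|A_r(q)\|\leq\varepsilon$, and set
\[
a_0=-\frac1r\int_0^r\!\!\int_0^t\alpha_s(q)\dd s\dd t,\qquad a=\alpha_{P_2}(a_0).
\]
The derivative of $\alpha_t(a_0)$ at $0$ is $q-A_r(q)$. The element $a$ is self-adjoint, and its orbit extends analytically to $|\Im z|<2$. For $0\leq y\leq1$ the function
\[
\Re P_2(t-iy)=\tfrac12\big(P_{2+y}(t)+P_{2-y}(t)\big)
\]
is a probability density which majorizes $\frac12P_2$. Thus
\[
\frac{\mathrm d}{\mathrm dy}\Im\alpha_{iy}(a)=\int\Re P_2(t-iy)\,\alpha_t\big(q-A_r(q)\big)\dd t\geq\tfrac12\tilde q-\varepsilon ,
\]
and so $\Im\alpha_{iy}(a)\geq y(\frac12\tilde q-\varepsilon)$.

Let $V_s=e^{isa}$. For any vector $\zeta$, the vectors $\zeta_s=\alpha_{iy}(V_s)\zeta=e^{is\alpha_{iy}(a)}\zeta$ satisfy
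\[
\frac{\mathrm d}{\mathrm ds}\|\zeta_s\|^2\leq2y\varepsilon\|\zeta_s\|^2-y(\tilde q\zeta_s|\zeta_s).
\]
It follows that $\|\alpha_{iy}(V_s)\|\leq e^{y\varepsilon s}$ for $s\geq0$, so $V_s\in\mathcal V$ for $0\leq s\leq1/\varepsilon$. Taking $y=\delta$, $\zeta=\eta$ and integrating, we get
\[
\delta\int_0^{1/\varepsilon}(\tilde q\eta_s|\eta_s)\dd s\leq1+2\delta e^{2\delta}<2 .
\]
Hence $\|\tilde q^{1/2}\eta_s\|\leq1/10$ for some $s\leq1/\varepsilon$. By (\ref{equi}), $V=V_s$ is as required.

\smallskip
\emph{Step 3.} Fix a unit vector $\xi$ and an integer $n$. Take $x_1,\dots,x_l$ from Lemma \ref{families} for the vector state of $\xi$, and put $\eta_j=x_j\xi$. Let $\varepsilon$ be admissible in Step 2 for all $\eta_j$.

Starting from $q_0=0$, we define $V_j,p_j,q_j$ recursively. Let $V_j$ be given by Step 2 for $\eta_j$ and $q_{j-1}$. By Step 1 choose $0\leq p_j\leq1$ with
\[
(\tilde p_jV_j\eta_j|V_j\eta_j)\geq\tfrac9{10}\|\eta_j\|^2,\qquad\mu(p_j)<\varepsilon/(9l).
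\]
Put $q_j=\Phi\big(9(p_1+\dots+p_j)\big)$, where $\Phi(t)=t/(1+t)$. Since $\Phi$ is operator monotone,
\[
q_{j-1}\leq q_j\leq1,\qquad\tfrac9{10}p_j\leq q_j\leq9(p_1+\dots+p_j).
\]
In particular $\mu(q_j)<\varepsilon$, so the recursion can continue. For $r_j=\tilde q_j-\tilde q_{j-1}$ we have $(r_jV_j\eta_j|V_j\eta_j)\geq(\frac{81}{100}-\frac1{25})\|\eta_j\|^2$, and therefore $\|r_jV_j\eta_j\|\geq\frac12\|\eta_j\|$.

The row $(q_j-q_{j-1})_j$ has norm at most $1$. So the row $(r_j)_j$ has norm at most $1$, and the row $(\alpha_{i/2}(r_j))_j$ has norm at most $C=\int|P_2(t-i/2)|\dd t$. By (\ref{poisson}), for any choice of signs the element $u=\sum_j\pm r_jV_jx_j$ satisfies
\[
\|u\|\leq1,\qquad\nu(u)\leq3Ce^{-n/2}.
\]
Averaging over the signs, we find a choice with $\|u\xi\|^2\geq\sum_j\|r_jV_j\eta_j\|^2\geq1/16$. As $n$ is arbitrary, this yields a non-trivial rising sequence, contrary to our assumption.
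\end{proof}

Applying Lemma \ref{invariant} or Lemma \ref{wandering} to $R(1-z(h))$, we obtain:

\begin{theorem}\label{rising}
If $h$ is not locally measurable, then $R$ contains a non-trivial rising sequence.\hfill$\square$
\end{theorem}

\section{Analytic isometries}

Let again $\alpha$ be a flow on $R$. For $\varepsilon>0$ let $\mathcal B_\varepsilon=\{u\in R_0;\|u\|\leq1,\ \nu(u)\leq\varepsilon\}$. Let $\mathcal K(\varepsilon)$ be the set of maps
\[
R\ni x\longmapsto\sum_j\lambda_ju_j^*xu_j
\]
given by finite convex combinations with $u_j\in\mathcal B_\varepsilon$. Let $\mathcal K_0(\varepsilon)$ be the subset obtained by requiring also $\|\sum\lambda_ju_ju_j^*\|\leq\varepsilon$. Taking closures for pointwise $w$-convergence, we put
\[
\mathcal K=\bigcap_{\varepsilon>0}\overline{\mathcal K(\varepsilon)},\qquad
\mathcal K_0=\bigcap_{\varepsilon>0}\overline{\mathcal K_0(\varepsilon)} .
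\]
These are compact convex sets of completely positive contractions, and their elements are module maps over the centre of $R$. Both sets are stable under $\Psi\mapsto\alpha_t\circ\Psi\circ\alpha_{-t}$, and under $\Psi\mapsto b^*\Psi(\cdot)b$ for contractions $b\in R_0$. The set $\mathcal K$ is also stable under $\Psi\mapsto\Psi(b^*\cdot b)$. If there is a non-trivial rising sequence, then smoothing it and taking a cluster point shows that $\mathcal K\neq\{0\}$.

In the next two lemmas $\omega$ is a faithful normal state on $R$.

\begin{lemma}\label{room}
If $R$ is properly infinite and $\mathcal K\neq\{0\}$, then $\mathcal K_0\neq\{0\}$.
\end{lemma}

\begin{proof}
Fix $0\neq\Psi\in\mathcal K$ and a Fej\'er kernel $f$. Put $\omega'=\omega\circ\alpha_f$ and $c=\frac12\omega'(\Psi(1))>0$. By compactness it suffices to find, for each $\varepsilon>0$, a convex combination with $u_j\in\mathcal B_\varepsilon$ such that
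\[
\omega\Big(\sum\lambda_ju_j^*u_j\Big)-\varepsilon^{-1}\Big\|\sum\lambda_ju_ju_j^*\Big\|>c .
\]
Suppose that there is none. By the minimax theorem there is a state $\phi$ on $R$, not necessarily normal, such that $\omega(u^*u)\leq c+\varepsilon^{-1}\phi(uu^*)$ for all $u\in\mathcal B_\varepsilon$. Replace $u$ by $\alpha_t(u)$ and integrate against $f$. With $\phi'=\phi\circ\alpha_f$ we get
\begin{equation}\label{dual}
\omega'(u^*u)\leq c+\varepsilon^{-1}\phi'(uu^*),\qquad u\in\mathcal B_\varepsilon .
\end{equation}

Let $\phi'=\phi_n+\phi_s$ be the decomposition into normal and singular parts. The orbit $t\mapsto\phi'\circ\alpha_t$ is norm continuous, and its Bochner integral against $f$ is $\phi'\circ\alpha_f$. The same is true for $\phi_n$, hence for $\phi_s$. Therefore $\phi_s\circ\alpha_f$ is singular, and it annihilates projections $p_\iota\nearrow1$. The elements $g_\iota=\alpha_f(p_\iota)\in R_0$ increase to $1$ and satisfy $\phi_s(g_\iota)=0$. Moreover $\nu(g_\iota)\leq C$, where $C$ depends only on $f$. Applying (\ref{dual}) to $g_\iota u$ and passing to the limit, we obtain
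\[
\omega'(u^*u)\leq c+\varepsilon^{-1}\phi_n(uu^*),\qquad u\in\mathcal B_{\varepsilon/C}.
\]
Now substitute $au$ for $u$, where $a\in R_0$ is a contraction and $\nu(u)$ is small. By the definition of $\mathcal K$ this gives
\begin{equation}\label{dual2}
\omega'(\Psi(a^*a))\leq c+\varepsilon^{-1}\phi_n(aa^*).
\end{equation}

Let $A$ be the norm closure of $R_0$. As $A$ is $w$-dense in $R$, we have $A^{**}=R\oplus R_1$ for some $W^*$-algebra $R_1$, and $\phi_n|_A$ extends normally to $\phi_n\oplus0$. Since $R$ is properly infinite, it contains an isometry $s$ with $\phi_n(ss^*)<\varepsilon c$. By Kaplansky's theorem, the isometry $s\oplus1$ is an $s^*$-limit in $A^{**}$ of contractions $a\in R_0$. In the limit, (\ref{dual2}) becomes $2c\leq c+\varepsilon^{-1}\phi_n(ss^*)<2c$, a contradiction.
\end{proof}

For finite $R$ we denote by $x\mapsto x^\natural$ the centre valued trace.

\begin{lemma}\label{iteration}
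Let $\Psi\in\mathcal K$ with $\Psi(1)$ non-singular. Assume one of the following:
\begin{itemize}
\item[(a)] $\omega$ is a trace and $\Psi(x)=x^\natural\Psi(1)$ for all $x\in R$;
\item[(b)] $\Psi\in\mathcal K_0$.
\end{itemize}
Then for every $v_0\in R_0$ with $\|v_0\|<1$ and every $\varepsilon>0$ there is a contraction $v\in R$ with $\nu(v-v_0)\leq\varepsilon$ and $\omega(v^*v)>1-\varepsilon$.
\end{lemma}

\begin{proof}
We first note that for contractions $v$ and $x$,
\begin{equation}\label{contraction}
\big\|v+\tfrac12(1-vv^*)\,x\,(1-v^*v)\big\|\leq1 .
\end{equation}
Indeed, let $\xi,\eta$ be unit vectors and $t=\min(\|v\xi\|,\|v^*\eta\|)$. The corresponding matrix coefficient has modulus at most $t+\frac12(1-t^2)\leq1$.

Write $\|x\|_\omega=\omega(x^*x)^{1/2}$ and $\rho=\omega+\omega\circ\Psi$. Let $0<\delta\leq\varepsilon$, to be specified later, and $\delta_n=2^{-n-1}\delta$. We construct contractions $v_{n+1}=v_n+y_n\in R_0$, $n\geq0$. Given $v_n$, put
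\[
d_n=1-v_n^*v_n,\qquad c_n=\Psi(1-v_nv_n^*),\qquad g_n=\sup_b\|c_nbd_n\|_\omega^2 ,
\]
the supremum being over the contractions $b\in R_0$. Choose such a $b$ with $\|c_nbd_n\|_\omega^2>g_n-2^{-n}$, and consider the elements
\[
y=\tfrac12(1-v_nv_n^*)\,u\,b\,d_n,\qquad u\in\mathcal B_\tau .
\]
By (\ref{contraction}), $v_n+y$ is a contraction. By (\ref{weaknull}), if $\tau$ is small enough, then all these $y$ satisfy
\begin{equation}\label{step1}
\nu(y)\leq\delta_n,\qquad\sum_{k<n}|\omega(y_k^*y)|\leq2^{-n}.
\end{equation}
Average over convex combinations which approximate $\Psi$, with $\tau\to0$. The mean of $4\|y\|_\omega^2$ tends to
\[
\omega\big(d_nb^*\Psi((1-v_nv_n^*)^2)\,bd_n\big)\geq\|c_nbd_n\|_\omega^2 ,
\]
where we used Kadison's inequality. In case (b) we take the combinations in $\mathcal K_0(\tau)$, and then the mean of $\rho(yy^*)$ is at most $\tau$. So we can choose $y=y_n$ satisfying (\ref{step1}) and making
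\[
4\|y\|_\omega^2\quad\text{in case (a)},\qquad 4\|y\|_\omega^2-2\delta_n^{-2}\rho(yy^*)\quad\text{in case (b)}
\]
greater than $g_n-2^{-n}$. Since $4\|y\|^2_\omega\leq1$, we then have
\begin{equation}\label{step2}
g_n\leq4\|y_n\|_\omega^2+2^{-n},\qquad\text{and in case (b)}\quad\rho(y_ny_n^*)\leq\delta_n^2 .
\end{equation}

The partial sums of $\sum y_n$ are bounded, and the terms are almost orthogonal by (\ref{step1}). Hence $\sum\|y_n\|_\omega^2<\infty$, and $v_n$ converges strongly to a contraction $v$ with $\nu(v-v_0)\leq\delta$. The adjoints converge strongly too: in case (a) because $\omega$ is a trace, in case (b) by (\ref{step2}). So $d_n\to d=1-v^*v$ strongly.

Let $c$ be a $w$-cluster point of $(c_n)$. By (\ref{step2}), $g_n\to0$, so $cbd=0$ for all $b\in R_0$. Therefore $cp=0$, where $p$ is the central support of $d$.

In case (a) we have $c_n=d_n^\natural\Psi(1)$. Thus $d^\natural\Psi(1)=c=cp=0$, and $d=0$.

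In case (b) consider the positive functional $\phi=\omega(p\Psi(\cdot))\leq\rho$. By (\ref{step2}) and the triangle inequality,
\[
\phi(v_nv_n^*)^{1/2}\leq\|v_0\|\,\phi(1)^{1/2}+\delta .
\]
On the other hand, $\phi(1)-\phi(v_nv_n^*)=\omega(pc_n)$ tends to $0$ along a subnet. Hence
\[
\omega(p\Psi(1))\leq\delta^2(1-\|v_0\|)^{-2}.
\]
The functional $\omega(\,\cdot\,\Psi(1))$ is faithful and normal on the centre of $R$. So, if $\delta$ was chosen small enough, this forces $\omega(p)<\varepsilon$, and then $\omega(d)<\varepsilon$.
\end{proof}

\begin{theorem}\label{isometry}
If $R$ contains a non-trivial rising sequence, then there are an $\alpha$-invariant projection $e\neq0$ and $v\in eRe$ with $v^*v=e$ and $\nu(v)\leq1/2$.
\end{theorem}

\begin{proof}
Let $(u_n)$ be rising, and let $\psi$ be a normal state with $\psi(u_n^*u_n)\not\to0$. Take the supremum $p$ of the translates under $\alpha_t$, $t\in\mathbb Q$, of the supports of $\psi$ and of all $\psi(u_n^*\cdot u_n)$. It is invariant and countably decomposable, and $(pu_np)$ is a non-trivial rising sequence. So we may assume that $R$ is countably decomposable. Passing to an invariant direct summand, we may also assume that $R$ is finite or properly infinite. Put $\mathcal L=\mathcal K$ in the first case and $\mathcal L=\mathcal K_0$ in the second. By Lemma \ref{room}, $\mathcal L\neq\{0\}$.

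Let $e$ be the supremum of the supports of $\Psi(1)$, $\Psi\in\mathcal L$. It is non-zero and invariant. It is also central, since $\Psi(1)b(1-e)=0$ for all $\Psi\in\mathcal L$ and $b\in R_0$. Countably many $\Psi_k$ suffice to generate $e$, and $\Psi=\sum_k2^{-k}\Psi_k$ belongs to $\mathcal L$. Replacing $R$ by $Re$, we may assume that $\Psi(1)$ is non-singular. In the properly infinite case, Lemma \ref{iteration} (b) now applies for any faithful normal state $\omega$.

In the finite case let $\omega$ be a faithful normal tracial state. Then $\omega\circ\Psi\leq\omega$, so $\Psi$ is normal. By Kaplansky's theorem, $\Psi(a^*\cdot a)\in\mathcal K$ for every unitary $a\in R$. By Dixmier's approximation theorem, $\mathcal K$ then contains the map $x\mapsto\Psi(x^\natural)=x^\natural\Psi(1)$. So Lemma \ref{iteration} (a) applies.

Consider the $w$-compact set $\mathcal S=\{v;\|v\|\leq1,\ \nu(v)\leq1/2\}$. The elements $v_0\in R_0$ with $\|v_0\|<1$ and $\nu(v_0)<1/2$ are $w$-dense in it. By Lemma \ref{iteration} and (\ref{weaknull}), the sets
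\[
\{v\in\mathcal S;\ \omega(v^*v)>1-1/k\},\qquad k\geq1,
\]
are dense in $\mathcal S$. They are relatively open, because $\omega(v^*v)$ is $w$-lower semicontinuous. By Baire's theorem they have a common point, and it is an isometry.
\end{proof}

\section{Inequalities between operator valued weights}

The next theorem contains \cite{Z}, Theorems 4.5 and 4.8. It makes no assumption of normality or semi-finiteness on the operator valued weights, and none about supports.

\begin{theorem}\label{ineq}
Let $1_M\in N\subset M$ be $W^*$-algebras and $E,F:M^+\to\overline N{}^+$ arbitrary operator valued weights. Fix one faithful, semi-finite, normal weight $\theta$ on $N$.
\begin{itemize}
\item[(i)] The conditions $F\leq E$ on $M^+$, $F\leq E$ on $\Mm_E^+$, and $\theta\circ F\leq\theta\circ E$ are equivalent.
\item[(ii)] $F=E$ on $\Mm_E^+$ if and only if $\theta\circ F=\theta\circ E$ on $\Mm^+_{\theta\circ E}$. In this case $F\leq E$.
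\end{itemize}
\end{theorem}

\begin{proof}
Represent $N$ on $H_\theta$, so that all its normal positive forms are vector forms. An element $m\in\overline N{}^+$ is then described by the lower semicontinuous quadratic form $m[\xi]=m(\omega_\xi)$. We have $\theta(y^*my)=m[y_\theta]$ for $y\in\Nn_\theta$. Since $\theta$ is a sum of normal positive forms (\cite{PT}, Theorem 7.2), there are vectors $\xi_\iota$ with $\theta(m)=\sum_\iota m[\xi_\iota]$. Both formulas follow from the bounded case by taking increasing limits. For $a\in M^+$ write $m=E(a)$ and $m'=F(a)$.

Suppose that $F\leq E$ on $\Mm_E^+$. Let $p_n\in N$ be the spectral projection of $m$ for $[0,n]$. Then $p_nap_n\in\Mm^+_E$, so $m'[p_n\xi]\leq m[p_n\xi]$. If $m[\xi]<\infty$, then $p_n\xi\to\xi$ and $m[\xi-p_n\xi]\to0$. Lower semicontinuity gives $m'[\xi]\leq m[\xi]$. Thus $F\leq E$, and hence $\theta\circ F\leq\theta\circ E$.

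Suppose moreover that $F=E$ on $\Mm_E^+$. Then $m'[p_n\xi]=m[p_n\xi]$ and $m'[\xi-p_n\xi]\leq m[\xi-p_n\xi]$. So $m'[\xi]=m[\xi]$ whenever $m[\xi]<\infty$. If $\theta(m)<\infty$, this applies to every $\xi_\iota$, and we get $\theta(m')=\theta(m)$.

For the converse implications let $a\in\Mm_E^+$, so that $m$ is bounded. For $y\in\Nn_\theta$ we have $y^*ay\in\Mm^+_{\theta\circ E}$. The hypothesis on the scalar weights gives $m'[y_\theta]\leq m[y_\theta]$ in (i), and equality in (ii). The vectors $y_\theta$ are dense, so $m'\leq m$ by lower semicontinuity. In particular $m'$ is bounded, and in (ii) continuity yields $m'=m$.
\end{proof}

\section{Equality between operator valued weights}

Let $E:M^+\to\overline N{}^+$ be faithful, semi-finite and normal. Fix a faithful, semi-finite, normal weight $\theta$ on $N$, put $\varphi=\theta\circ E$, and represent $M$ on $H_\varphi$. We apply the preceding sections to
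\[
R=N'\cap M,\qquad\alpha=\sigma^E,
\]
and realize $Q$ and $h=h_E$ by (\ref{model}) with $K=H_\varphi$ and $\Delta=\Delta_\varphi$. For $b\in R$ the map $E(b^*\cdot b)$ is again an operator valued weight. By (B) and Theorem \ref{ineq} (i),
\begin{equation}\label{nu}
E(b^*\cdot b)\leq c^2E\quad\Longleftrightarrow\quad\nu(b)\leq c .
\end{equation}

The first lemma is a form of the classical maximality property of measurable operators. We include the short proof.

\begin{lemma}\label{measurable}
Let $h$ be locally measurable.
\begin{itemize}
\item[(i)] A projection $r\in Q$ with $r\precsim\chi_{(t,\infty)}(h)$ for all $t$ is zero.
\item[(ii)] Let $k\geq0$ be self-adjoint and affiliated with $Q$. If $\|k^{1/2}\xi\|=\|h^{1/2}\xi\|$ on a dense $Q'$-invariant subspace $\mathcal E$ of $\Dom(h^{1/2})\cap\Dom(k^{1/2})$, then $k=h$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $t_0$, the projections $z_{t_0}\chi_{(t,\infty)}(h)$, $t\geq t_0$, are finite and decrease to $0$. So their centre valued traces, taken in the finite corner defined by the largest of them, decrease to $0$. Hence $z_{t_0}r=0$, which proves (i).

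If $y\in Q$ and $yH\cap\Dom(h^{1/2})=\{0\}$, then $\chi_{(t,\infty)}(h)y$ has the same kernel as $y$, for all $t$. Applying (i) to the right support of $y$, we get $y=0$. We use this twice.

The projection $r$ onto the orthogonal complement of $(1+h)^{1/2}\mathcal E$ belongs to $Q$. Since $\mathcal E$ is dense, $rH\cap\Dom(h^{1/2})=\{0\}$, so $r=0$. Thus $\mathcal E$ is a core for $h^{1/2}$, and the form of $k$ extends that of $h$.

Now $(1+k)^{1/2}\Dom(h^{1/2})$ is closed and $Q'$-invariant. Let $r'\in Q$ be the projection onto its orthogonal complement. The range of $(1+k)^{-1/2}r'$ meets $\Dom(h^{1/2})$ only in $0$, so $r'=0$. Hence the two forms have the same domain.
\end{proof}

\begin{lemma}\label{sufficient}
Let $h$ be locally measurable, $\mathfrak A$ a $w$-dense $*$-subalgebra of $\Mm_E$, and $F:M^+\to\overline N{}^+$ a normal operator valued weight such that $F(x^*x)=E(x^*x)$ for all $x\in\mathfrak A$. Then $F=E$.
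\end{lemma}

\begin{proof}
Since $\mathfrak A\subset\Nn_F$, $F$ is semi-finite. Put $\psi=\theta\circ F$, and let $B$ be as in (C). By (A) and (C),
\begin{equation}\label{intertwine}
B^{it}y=(\Delta^{it}y\Delta^{-it})B^{it},\qquad y\in N\cup M' .
\end{equation}
So $B^{it}\Delta^{-it}\in R$. Therefore the operator $k$ on $H$ defined by $(k\xi)(s)=e^sB\xi(s)$ is affiliated with $Q$.

Let $x_1,x_2\in\mathfrak A$. The normal maps $a\mapsto E(x_1^*ax_2)$ and $a\mapsto F(x_1^*ax_2)$ agree on $\mathfrak A$ by polarization, hence on $M$. Consequently $\psi(x^*x)=\varphi(x^*x)<\infty$ for all $x$ in the $w$-dense left ideal $\mathfrak n=\operatorname{span}M\mathfrak A\Nn_\theta$. The subspace
\[
\Dom_0=\{x_\varphi;\ x\in\Nn_\varphi\cap\mathfrak n^*\}\supset\mathfrak n^*(\Nn_\varphi)_\varphi
\]
is dense in $H_\varphi$. By (C), $\|B^{1/2}\xi\|=\|\Delta^{1/2}\xi\|<\infty$ for $\xi\in\Dom_0$.

By (B), $\Dom_0$ is invariant under those elements of $N$ and of $M'$ which are entire for $\operatorname{Ad}\Delta^{it}$. For $N$ this holds because $\Nn_\theta y^*\subset\Nn_\theta$ for such $y$. For $M'$ it holds because $\mathfrak n^*$ is a right ideal. Let $P$ be the projection of $H_\varphi\oplus H_\varphi$ onto the closure of
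\[
\{(\Delta^{1/2}\xi,B^{1/2}\xi);\ \xi\in\Dom_0\}.
\]
By analytic continuation of (\ref{intertwine}), the range of $P$ is invariant under $y\oplus y$ for all entire $y$ in $N$ or $M'$. Hence $P\in M_2(R)\subset M_2(Q)$. The two components of any vector in the range of $P$ have equal norm, and this remains true for $P$ acting on $H\oplus H$.

It follows that
\[
\mathcal E=\{\xi\in\Dom(h^{1/2})\cap\Dom(k^{1/2});\ (h^{1/2}\xi,k^{1/2}\xi)\in P(H\oplus H)\}
\]
is $Q'$-invariant and that $\|k^{1/2}\xi\|=\|h^{1/2}\xi\|$ on it. It is dense, since it contains the algebraic tensor product of $\Dom_0$ and $C_c(\RR)$. Lemma \ref{measurable} gives $k=h$. Thus $B=\Delta$ and $\psi=\varphi$, and Theorem \ref{ineq} (i) yields $F=E$.
\end{proof}

In the opposite direction we use an operator version of the Frostman shift of an inner function.

\begin{lemma}\label{necessary}
Let $e\neq0$ be an $\alpha$-invariant projection in $R$, and let $v\in eRe$ satisfy $v^*v=e$ and $\nu(v)\leq1/2$. Then there is an invertible $b\in R$ such that $E(b^*\cdot b)$ agrees with $E$ on $\Mm_E^+$ and is different from $E$.
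\end{lemma}

\begin{proof}
Put $w=\alpha_{i/2}(v)\in eRe$. For $|\lambda|=3/4$, with inverses taken in $eRe$, let
\[
v_\lambda=(v-\lambda e)(e-\bar\lambda v)^{-1}+1-e,\qquad
w_\lambda=(w-\lambda e)(e-\bar\lambda w)^{-1}+1-e .
\]
Then $v_\lambda$ is an isometry. The Neumann series shows that $\alpha_{i/2}(v_\lambda)=w_\lambda$, and $w_\lambda$ is invertible because $\|w\|\leq1/2$.

Put $b_\lambda=w_\lambda^*$ and $F_\lambda=E(b_\lambda^*\cdot b_\lambda)$. Since $\alpha_{i/2}(b_\lambda)^*=v_\lambda$, (B) gives
\[
(\theta\circ F_\lambda)(x^*x)=\|J_\varphi v_\lambda J_\varphi x_\varphi\|^2=\varphi(x^*x),\qquad x\in\Nn_\varphi .
\]
By Theorem \ref{ineq} (ii), $F_\lambda=E$ on $\Mm_E^+$.

Suppose that $F_\lambda=E$ for all $|\lambda|=3/4$. Then $E\big((b_\lambda^{-1})^*\cdot b_\lambda^{-1}\big)=E$, so $b_\lambda^{-1}\in\Dom(\alpha_{i/2})$ by (\ref{nu}). It follows that $v_\lambda$ is invertible, with inverse $\alpha_{-i/2}(w_\lambda^{-1})\in\Dom(\alpha_{i/2})$. Therefore $\lambda e-v$ is invertible in $eRe$, and
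\[
\alpha_{i/2}\big((\lambda e-v)^{-1}\big)=(\lambda e-w)^{-1},\qquad|\lambda|=3/4 .
\]
The spectrum of a non-unitary isometry is the closed unit disc, so $v$ is unitary in $eRe$. Hence the integral of $(\lambda e-v)^{-1}$ over the circle $|\lambda|=3/4$ is $0$, while that of $(\lambda e-w)^{-1}$ is $2\pi ie$. As $\alpha_{i/2}$ is closed, we get $e=0$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $1_M\in N\subset M$ be $W^*$-algebras and $E:M^+\to\overline N{}^+$ a faithful, semi-finite, normal operator valued weight. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $E$ is rigid: every normal operator valued weight which agrees with $E$ on $\Mm_E^+$ is equal to $E$.
\item[(ii)] If a normal operator valued weight $F$ satisfies $F(x^*x)=E(x^*x)$ for all $x$ in some $w$-dense $*$-subalgebra of $\Mm_E$, then $F=E$.
\item[(iii)] $h_E$ is locally measurable with respect to $(N'\cap M)\rtimes_{\sigma^E}\RR$.
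\item[(iv)] Every bounded sequence $(u_n)$ in $N'\cap M$ with $E(u_n^*\cdot u_n)\leq\varepsilon_nE$ and $\varepsilon_n\to0$ tends strongly to $0$.
\item[(v)] There is no partial isometry $v\neq0$ in $N'\cap M$ such that $vv^*\leq v^*v$ and $E(v^*\cdot v)\leq\frac12E$.
\end{itemize}
If these conditions fail, then (i) is violated by a faithful, semi-finite, normal operator valued weight $E(b^*\cdot b)$ with $b\in N'\cap M$ invertible.
\end{theorem}

\begin{proof}
By (\ref{nu}), condition (iv) says that every rising sequence is trivial. So (iv)$\Rightarrow$(iii) is Theorem \ref{rising}. The implication (iii)$\Rightarrow$(ii) is Lemma \ref{sufficient}, and (ii)$\Rightarrow$(i) is obvious.

If (iv) fails, Theorem \ref{isometry} provides $e$ and $v$ as in Lemma \ref{necessary}. That lemma shows that (i) fails, in the way stated at the end of the theorem. By (\ref{nu}), the same $v$ violates (v).

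Finally, if $v$ violates (v), then $\nu(v^n)\leq2^{-n/2}$ and $(v^n)^*v^n=v^*v$. So $(v^n)$ is a non-trivial rising sequence, and (iv) fails.
\end{proof}

\begin{remark}
The criterion also decides the rigidity of a semi-finite, normal $E$ which is not faithful. A normal $F$ which agrees with $E$ on $\Mm_E^+$ is semi-finite and satisfies $s(F)\leq s(E)$. By \cite{Z}, Proposition 4.4, $E$ is therefore rigid if and only if the induced faithful operator valued weight from $s(E)Ms(E)$ to $Ns(E)$ is rigid.
\end{remark}

We conclude with some cases in which the criterion becomes explicit.

\begin{corollary}\label{inner}
Let $E$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\sigma^E_t=\operatorname{Ad}a^{it}$, where $a$ is a non-singular, positive, self-adjoint operator affiliated with $N'\cap M$, then $E$ is rigid if and only if $a$ is locally measurable with respect to $N'\cap M$.
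\item[(ii)] If $E$ is rigid, then $\sigma^E$ is trivial on the centre of $N'\cap M$. In particular, for abelian $N'\cap M$, $E$ is rigid if and only if $\sigma^E$ is trivial.
\end{itemize}
\end{corollary}

\begin{proof}
In (i) we have $Q=R\,\overline\otimes\,L^\infty(\RR)$ and $h=a\otimes e^s$. The factor $1\otimes e^s$ is central, and tensoring with $L^\infty(\RR)$ preserves both finiteness and proper infiniteness of projections. So $h$ is locally measurable exactly when $a$ is.

For (ii), suppose that $\alpha$ is non-trivial on the centre of $R$. Then there is a central $x\neq0$ with $\Sp(x)\subset[\lambda,+\infty)$ for some $\lambda>0$. Choose $t$ such that $xq\neq0$, where $q=\chi_{[t,\infty)}(\log h)$. Since $x$ is normal, the right support $r\neq0$ of $x^nq$ does not depend on $n\geq1$. The left support of $x^nq$ lies under $\chi_{[t+n\lambda,\infty)}(\log h)$. By Lemma \ref{measurable} (i), $h$ is not locally measurable. The last assertion now follows from (i) with $a=1$.
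\end{proof}

\begin{corollary}\label{factors}
Let $M$ be a factor with separable predual, and consider faithful, semi-finite, normal weights $\varphi$ on $M$.
\begin{itemize}
\item[(i)] If $M$ is semi-finite and $\varphi$ has density $a$ with respect to the trace, then $\varphi$ is rigid if and only if $\chi_{(t,\infty)}(a)$ is finite for some $t$. For $M=B(\ell^2)$ this means that $a$ is bounded.
\item[(ii)] If $M$ is of type {\rm III}$_\lambda$, $0<\lambda\leq1$, then $\varphi$ is rigid if and only if $\varphi(1)<\infty$.
\item[(iii)] If $M$ is of type {\rm III}$_0$, then there is a rigid $\varphi$ with $\varphi(1)=\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is a case of Corollary \ref{inner} (i).

For $N=\mathbb C$ the algebra $Q$ is the continuous core of $M$. It carries a trace $\tau$ with $\tau\circ\gamma_s=e^{-s}\tau$. Every semi-finite, normal weight $\psi$ has a density $h_\psi$ affiliated with $Q$, with $h_\varphi=h$ and $\tau(\chi_{(t,\infty)}(h_\psi))=\psi(1)/t$ (\cite{Te}, Chapter II). The action $\gamma$ is ergodic on the centre $Z$ of $Q$.

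(ii) A finite weight is obviously rigid. Conversely, let $\varphi$ be rigid. Then $\tau(z\chi_{(t,\infty)}(h))<\infty$ for some $t$ and some projection $0\neq z\in Z$. There is $\ell>0$ such that $\gamma_\ell$ is trivial on $Z$, so $\int_0^\ell\gamma_s(z)\dd s$ is a positive scalar. For $0\leq s\leq\ell$,
\[
\tau\big(\gamma_s(z)\chi_{(e^\ell t,\infty)}(h)\big)\leq\tau\big(z\chi_{(t,\infty)}(h)\big).
\]
Integrating over $s$, we obtain $\varphi(1)<\infty$.

(iii) For $\psi\in M_*^+$ let $\hat\psi=\tau\big(\,\cdot\,\chi_{(1,\infty)}(h_\psi)\big)\in Z_*^+$. By the main theorem of \cite{HS}, every $\kappa\in Z_*^+$ with $\kappa\circ\gamma_s\geq e^{-s}\kappa$ for all $s\geq0$ is of the form $\hat\psi$.

Fix a faithful normal state $\mu$ on $Z$. The flow $\gamma|_Z$ is properly ergodic, so it is built under a ceiling function, bounded away from $0$, over a non-atomic base. Taking small subsets of the base, we find projections $0\neq q_n\in Z$ such that
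\[
p_n=1-\bigvee_{0\leq s\leq n}\gamma_s(q_n)\quad\text{satisfies}\quad\mu(1-p_n)\leq2^{-n}.
\]
Let $\mu_n$ be a normal state on $Z$ supported by $q_n$. There are normal states $\psi_n$ on $M$ with
\[
\hat\psi_n=\int_0^\infty e^{-s}\mu_n\circ\gamma_{-s}\dd s,\qquad\text{so that}\quad\hat\psi_n(p_n)\leq e^{-n}.
\]
Conjugating by isometries of $M$, which does not change $\hat\psi_n$, we make the supports of the $\psi_n$, $n\geq1$, orthogonal. Let $\psi_0\in M_*^+$ have the complement of their sum as its support.

The weight $\varphi=\sum_{n\geq0}\psi_n$ is faithful, semi-finite, normal and infinite, and $h_\varphi$ is the orthogonal sum of the $h_{\psi_n}$. For $z=\bigwedge_{n\geq m}p_n$ we have
\[
\tau\big(z\chi_{(1,\infty)}(h_\varphi)\big)=\sum_n\hat\psi_n(z)<\infty .
\]
These projections $z$ increase to $1$ as $m\to\infty$. So $h_\varphi$ is locally measurable, and $\varphi$ is rigid.
\end{proof}

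\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov, \emph{The existence of inner functions in the ball}, Mat. Sb. \textbf{118} (1982), 147--163.

\bibitem{Ar} W. Arveson, \emph{On groups of automorphisms of operator algebras}, J. Funct. Anal. \textbf{15} (1974), 217--243.

\bibitem{BS} P. Bikram and D. Saha, \emph{On the non-commutative Neveu decomposition and stochastic ergodic theorems}, arXiv:2308.13907.

\bibitem{ChO} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. \textbf{4} (1960), 153--160.

\bibitem{CZ} I. Cior\u anescu and L. Zsid\'o, \emph{Analytic generators for one-parameter groups}, T\^ohoku Math. J. \textbf{28} (1976), 327--362.

\bibitem{Co1} A. Connes, \emph{Sur le th\'eor\`eme de Radon--Nikodym pour les poids normaux fid\`eles semi-finis}, Bull. Sci. Math. \textbf{97} (1973), 253--258.

\bibitem{Co2} A. Connes, \emph{On the spatial theory of von Neumann algebras}, J. Funct. Anal. \textbf{35} (1980), 153--164.

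\bibitem{H1} U. Haagerup, \emph{Operator valued weights in von Neumann algebras, I}, J. Funct. Anal. \textbf{32} (1979), 175--206.

\bibitem{H2} U. Haagerup, \emph{Operator valued weights in von Neumann algebras, II}, J. Funct. Anal. \textbf{33} (1979), 339--361.

\bibitem{HS} U. Haagerup and E. St\o rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83} (1990), 180--262.

\bibitem{PT} G. K. Pedersen and M. Takesaki, \emph{The Radon--Nikodym theorem for von Neumann algebras}, Acta Math. \textbf{130} (1973), 53--87.

\bibitem{Se} I. E. Segal, \emph{A non-commutative extension of abstract integration}, Ann. of Math. \textbf{57} (1953), 401--457.

\bibitem{St} \c S. Str\u atil\u a, \emph{Modular Theory in Operator Algebras}, Editura Academiei and Abacus Press, 1981.

\bibitem{T} M. Takesaki, \emph{Theory of Operator Algebras I, II}, Springer, 1979 and 2003.

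\bibitem{Te} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, University of Copenhagen, 1981.

\bibitem{Tr} N. V. Trunov, \emph{On the theory of normal weights on von Neumann algebras}, Soviet Math. (Iz. VUZ) \textbf{26} (1982), no. 8, 72--84.

\bibitem{Y} F. J. Yeadon, \emph{Convergence of measurable operators}, Proc. Cambridge Philos. Soc. \textbf{74} (1973), 257--268.

\bibitem{Z} L. Zsid\'o, \emph{On the equality of operator valued weights}, arXiv:2201.05681.

\end{thebibliography}

\end{document}
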